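# Spinors as middle-degree forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Lazaroiu and Shahbazi described constrained generalized Killing spinors by polyforms when $p-q\equiv 0,2 \pmod 8$. We show that the middle-degree part of the polyform suffices. For irreducible spinors it is characterized by one irreducible quadratic identity: its contraction with every isotropic $(n-1)$-frame is null. We obtain an equivalent system for this form alone. The equivalence holds in every signature, for every bundle of Clifford modules (with a rank condition in the reducible case), and for every linear spinor equation. It includes the open quaternionic case. For Riemannian Dirac equations it extends across the zeros of the spinor.

## 1. Known results and what is new

Let $(M,g)$ be connected, of signature $(p,q)$ and dimension $d\ge2$. Our convention is $v^2=g(v,v)$.

The main theorem of [CLS] assumes that $p-q\equiv0,2\pmod 8$, that $M$ is strongly spin, and that $S$ is an irreducible real spinor bundle. It identifies the nonzero solutions of
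$$\nabla\varepsilon=A\varepsilon,\qquad Q\varepsilon=0, \tag{1}$$
up to sign and up to an obstruction in $H^1(M,\mathbb Z_2)$, with the nowhere vanishing polyforms $\alpha$ satisfying
$$\alpha^t=\pm\alpha,\qquad \alpha\diamond\beta\diamond\alpha=2^{d/2}(\alpha\diamond\beta)^{(0)}\alpha\quad\text{for all polyforms }\beta,$$
$$\nabla\alpha=\hat A\diamond\alpha+\alpha\diamond\hat A^t,\qquad \hat Q\diamond\alpha=0. \tag{2}$$

Shahbazi [Sh] extended this to $p-q\equiv1$. Gil-García and Shahbazi [GS1, GS2] extended it to irreducible complex spinors on strongly spin$^c$ manifolds of any signature. They record in [GS2] that the real quaternionic case remains open. All these theorems use the whole polyform.

Descriptions by a single form were known for pure spinors, going back to Cartan and Chevalley (see [G]), and in particular low dimensions, such as signatures $(4,3)$, $(8,0)$ and $(4,4)$ [GS3, LS, G].

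This paper improves on these results as follows.

1. **One form and one identity.** The middle-degree form suffices for arbitrary spinors in every dimension, and we determine exactly which forms occur (Theorem A). Our identity is the unique minimal invariant quadratic characterization (Proposition 4).
2. **All signatures and all Clifford bundles.** No spin structure, orientation or irreducibility is assumed. The quaternionic case is included.
3. **All linear equations.** Theorem B applies to nowhere vanishing solutions of any linear system, including (1) and the Dirac and twistor equations. Items 2 and 3 address the two extensions proposed in [CLS, §1.3].
4. **Zeros.** For Riemannian Dirac equations the spinor may vanish (Theorem C).

Corollary 3 also characterizes the squares of all chiral spinors. In split signature this question was raised in [CLS, Remark 3.39]. It was answered in [G] for pure spinors and for $d\le8$.

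## 2. Statements

### The square

Let $V$ be a real quadratic space of dimension $d$, and put $n=\lfloor d/2\rfloor$. Define a quadratic space $(U,h)$ of dimension $2n+1$ by
$$U=V\quad(d\text{ odd}),\qquad U=V\oplus\mathbb Re_0,\quad h(e_0,e_0)=-1\quad(d\text{ even}).$$
For even $d$, the map $v\mapsto e_0v$ identifies $\mathrm{Cl}(V)$ with $\mathrm{Cl}^0(U)$. So in both cases a $\mathrm{Cl}(V)$-module is a module over the central simple algebra $\mathrm{Cl}^0(U)$.

Let $S\neq0$ be any such module over $\mathbb F=\mathbb R$ or $\mathbb C$. A subscript $\mathbb C$ complexifies a real space and leaves a complex space unchanged. Then
$$S_{\mathbb C}\cong\Delta\otimes E,$$
where $\Delta$ is the spin representation of $\mathfrak{so}(U_{\mathbb C})$ and $E$ is a multiplicity space. Put
$$K=\mathrm{Hom}_{\mathfrak{so}(U)}(\Lambda^nU^*,\mathrm{Sym}^2_{\mathbb F}S),$$
and let
$$\sigma:\mathrm{Sym}^2_{\mathbb F}S\longrightarrow\Lambda^nU^*\otimes K$$
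be the isotypic projection. We call $\sigma(\xi)=\sigma(\xi,\xi)$ the *square* of $\xi$.

We have $\Delta\otimes\Delta=\bigoplus_{k\le n}\Lambda^kU^*_{\mathbb C}$, and the top summand is symmetric. Hence $K_{\mathbb C}\cong\mathrm{Sym}^2E$. A $K$-valued form $\omega$ therefore gives a scalar form $\omega_\lambda$ for each $\lambda\in E^*$, quadratic in $\lambda$.

If $\dim E=1$, then $\sigma(\xi)$ is the usual bilinear $B(\xi,\gamma_{a_1\dots a_n}\xi)$. For even $d$, an $n$-form on $U$ is a pair of forms of degrees $n$ and $n-1$ on $V$. In the setting of [CLS], comparison of $\mathfrak{so}(V)$-types shows that $\sigma(\xi)$ retains only $\alpha^{(n)}$ and the one component $\alpha^{(n\pm1)}$ allowed by the symmetry of $\alpha$.

Call a list of vectors in $U_{\mathbb C}$ *isotropic* if $h$ vanishes on their span. All inner products are extended complex bilinearly. Consider two conditions on $\omega\in\Lambda^nU^*\otimes K$.

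**(N1)** For all isotropic $z_1,\dots,z_{n-1}$ and all $\lambda\in E^*$, the one-form $\omega_\lambda(z_1,\dots,z_{n-1},\cdot\,)$ is null.

**(N2)** For all isotropic $w_1,\dots,w_n$, the quadratic form $\lambda\mapsto\omega_\lambda(w_1,\dots,w_n)$ has rank at most one. Equivalently, its discriminant vanishes on every two-plane in $E^*$.

Below, $\kappa\in\{\pm1\}$ if $\mathbb F=\mathbb R$, and $\kappa=1$ if $\mathbb F=\mathbb C$.

**Theorem A.**

1. *If $\xi,\eta\in S_{\mathbb C}$ and $\sigma(\xi,\eta)=0$, then $\xi=0$ or $\eta=0$.*
2. *A form $\omega\ne0$ equals $\kappa\sigma(\xi)$ for some $\kappa$ and some $\xi\in S$ if and only if it satisfies (N1) and (N2). It determines $\kappa$, and it determines $\xi$ up to sign.*
3. *If $S$ is irreducible over $\mathrm{Cl}^0(U)$, then (N1) alone suffices.*
4. *At $\omega=\kappa\sigma(\xi)\neq0$, the solutions of the linearized equations (N1) and (N2) are exactly the forms $\sigma(\xi,\eta)$ with $\eta\in S$.*

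Part 3 applies to every irreducible complex $\mathrm{Cl}(V)$-module, and to every irreducible real one with $p-q\not\equiv7\pmod8$. The remaining real case is covered by part 2.

For irreducible real modules with $p-q\equiv3,4,5,6$, we have $\dim E=2$. The vectors $\lambda^2$ then fill a null cone in the three-dimensional space $K_{\mathbb C}^*$. In a conformally orthonormal basis, $\omega$ is a triple $(\omega_1,\omega_2,\omega_3)$ of real $n$-forms, and the criterion reads
$$\langle\iota_z\omega_a,\iota_z\omega_b\rangle=\tfrac13\delta_{ab}\sum_c\langle\iota_z\omega_c,\iota_z\omega_c\rangle
\qquad\text{for isotropic }z=(z_1,\dots,z_{n-1}).$$

### The differential system

Now let $S$ be any bundle of real or complex Clifford modules over $(M,g)$. The constructions above give bundles $U$ and $K$ and a bundle map $\sigma$.

Locally, $S$ has an *adapted trivialization*, in which an orthonormal frame acts by constant matrices. To obtain one, average any trivialization over the finite group generated by the frame. A partition of unity then gives a connection $\nabla$ on $S$ compatible with Clifford multiplication and the Levi-Civita connection. Fix any such connection. It induces a connection on $K$, and $\sigma$ is parallel.

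Let $R$ be the commutant of $\mathrm{Cl}^0(U)$ in $\mathrm{End}_{\mathbb F}S$, and put $\mathfrak g=\mathfrak{so}(U)\oplus R$. Here $\mathfrak{so}(U)$ is the space of bivectors in $\mathrm{Cl}^0(U)$, acting on $U$ by commutators.

A *letter* is a local section of $\mathfrak g$ or an operator $\nabla_v$. Letters act naturally on sections of $S$ and of $\Lambda^nU^*\otimes K$. Since $\mathrm{End}_{\mathbb F}S=\mathrm{Cl}^0(U)\otimes R$, every linear differential operator $P$ on $S$ is locally a sum of words $T_1\cdots T_k$ in letters. Define $P\bullet\omega$ additively by
$$(T_1\cdots T_k)\bullet\omega=\sum_{\pi}c_{|\pi|}\,\omega^{1-|\pi|}\prod_{B\in\pi}T_B\omega,
\qquad c_r=\prod_{j=0}^{r-1}\left(\tfrac12-j\right). \tag{3}$$
Here $\pi$ runs over the set partitions of $\{1,\dots,k\}$, and $T_B=T_{i_1}\cdots T_{i_j}$ for $B=\{i_1<\dots<i_j\}$. Products and quotients are taken after evaluating each form on $\lambda\in E^*$ and an isotropic $n$-frame.

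Formula (3) involves only $\omega$. For example,
$$T\bullet\omega=\tfrac12T\omega,\qquad (T_1T_2)\bullet\omega=\tfrac12T_1T_2\omega-\frac{(T_1\omega)(T_2\omega)}{4\omega}.$$

By a *sign bundle* we mean a real line bundle $L$ with structure group $\{\pm1\}$. Both $P$ and $\sigma$ make sense on $S\otimes L$. Operators with values in $S\otimes\mathcal W$, for a vector bundle $\mathcal W$, are treated through their local components.

**Theorem B.** *Let $\mathcal P$ be any system of linear differential operators on $S$. Let $\omega$ be a smooth, nowhere vanishing section of $\Lambda^nU^*\otimes K$. The following are equivalent.*

* *(a) $\omega$ satisfies (N1), (N2), and $P\bullet\omega=0$ for all $P\in\mathcal P$.*
* *(b) $\omega=\kappa\sigma(\varepsilon)$, where $\varepsilon\in\Gamma(S\otimes L)$ for a sign bundle $L$, and $P\varepsilon=0$ for all $P\in\mathcal P$.*

*Under (N1) and (N2), $P\bullet\omega$ is a $K$-valued $n$-form, independent of how $P$ is written in words. The pair $(L,\varepsilon)$ is unique up to isomorphism. Thus $\varepsilon$ can be taken in $\Gamma(S)$ exactly when $w_1(L)=0$, and it is then unique up to sign.*

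Nonzero solutions of (1) vanish nowhere. So, in every signature, (1) is equivalent in this sense to (N1), (N2) and
$$\nabla_v\omega=2A_v\bullet\omega,\qquad Q\bullet\omega=0. \tag{4}$$
Condition (N2) is omitted in the situation of Theorem A(3). The class $w_1(L)$ is the obstruction that already appears in [CLS].

System (4) is linear when $A$ and $Q$ take values in $\mathfrak g$. In general it is polynomial in $\omega$ after clearing denominators. This nonlinearity is the cost of eliminating the other degrees.

**Theorem C.** *Let $g$ be Riemannian and $\mathbb F=\mathbb R$; a complex bundle may be regarded as real. Let $P=\sum e_i\cdot\nabla_{e_i}+\Phi$ with $\Phi\in\Gamma(\mathrm{End}\,S)$. For a smooth section $\omega\not\equiv0$ of $\Lambda^nU^*\otimes K$, the following are equivalent.*

* *(a) $\omega$ satisfies (N1) and (N2), and $P\bullet\omega=0$ on $\{\omega\neq0\}$.*
* *(b) $\omega=\kappa\sigma(\varepsilon)$, where $\kappa$ is constant, $L$ is a sign bundle on all of $M$, and $\varepsilon\in\Gamma(S\otimes L)$ is a smooth solution of $P\varepsilon=0$.*

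## 3. Proof of Theorem A

Let $X$ be the variety of isotropic $n$-planes in $U_{\mathbb C}$. We use the following classical facts, which include the Borel–Weil theorem (see [FH, §§20, 23]).

* $X$ is a smooth irreducible projective variety.
* $\mathrm{Pic}\,X=\mathbb Z\,\mathcal O(1)$, and $\mathcal O(2)$ is the Plücker bundle.
* $H^0(X,\mathcal O(1))\cong\Delta$.
* Restriction of forms to isotropic planes gives $\Lambda^nU_{\mathbb C}^*\cong H^0(X,\mathcal O(2))$.

Put $Y=X\times\mathbb P(E^*)$ and $\mathcal L=\mathcal O(1)\boxtimes\mathcal O(1)$. The graded ring $\mathcal R=\bigoplus_mH^0(Y,\mathcal L^m)$ is an integral domain, with
$$\mathcal R_1=S_{\mathbb C},\qquad \mathcal R_2=\Lambda^nU^*_{\mathbb C}\otimes\mathrm{Sym}^2E.$$
The summand $\Lambda^n$ occurs once in $\Delta\otimes\Delta$. So, after a normalization, $\sigma$ is multiplication in $\mathcal R$. This proves part 1. It is an instance of the classical fact that the Cartan product has no zero divisors [E].

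It remains to decide which sections of $\mathcal L^2$ are squares. We do this by restricting to lines.

For an isotropic $(n-1)$-plane $Z$, let $\ell_Z=\{W\in X:W\supset Z\}$. This is the conic of null lines in the three-dimensional quadratic space $Z^\perp/Z$. The Plücker bundle has degree two on it.

Call the curves $\ell_Z\times\{[\lambda]\}$ *horizontal lines*. Call the projective lines in the fibres $\{W\}\times\mathbb P(E^*)$ *vertical lines*. The bundle $\mathcal L$ has degree one on each line, so $\omega\in\mathcal R_2$ restricts to a binary quadratic form.

**Lemma 1.** *Condition (N1) says that the discriminant of $\omega$ vanishes on every horizontal line. Condition (N2) says the same for vertical lines.*

*Proof.* The second statement is the definition. For the first, we may assume that the $z_i$ are independent, with span $Z$. The one-form $\theta=\omega_\lambda(z_1,\dots,z_{n-1},\cdot)$ annihilates $Z$. So $\theta^\sharp\in Z^\perp$, and the induced linear form $\bar\theta$ on $Z^\perp/Z$ has the same norm as $\theta$.

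The restriction of $\omega$ to the horizontal line is the restriction of $\bar\theta$ to the conic. Its discriminant is a nonzero constant times $\langle\bar\theta,\bar\theta\rangle$, because the tangent lines of the conic correspond to the null covectors. ∎

**Lemma 2.** *Let $D\subset Y$ be an irreducible hypersurface, and let $D^\circ$ be a nonempty Zariski open subset of its smooth locus. Some horizontal or vertical line is transverse to $D$ at a point of $D^\circ$. Unless $D=X\times D'$ for a hypersurface $D'\subset\mathbb P(E^*)$, the line can be chosen horizontal.*

*Proof.* Consider the invariant distribution
$$\mathcal H_W=\mathrm{Hom}(W,W^\perp/W)\subset T_WX.$$
Each nonzero $\phi\in\mathcal H_W$ is tangent to $\ell_{\ker\phi}$.

Write $U_{\mathbb C}=W\oplus\mathbb Cu\oplus W'$, where $W'$ is isotropic and $u$ is a unit vector orthogonal to $W\oplus W'$. In $\mathfrak{so}(U_{\mathbb C})=\Lambda^2U_{\mathbb C}$, the stabilizer of $W$ has the complement $(u\wedge W')\oplus\Lambda^2W'$. The first summand corresponds to $\mathcal H_W$. The bracket $[u\wedge a,u\wedge b]$ is a fixed nonzero multiple of $a\wedge b$. Hence
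$$\mathcal H+[\mathcal H,\mathcal H]=TX.$$

Suppose no horizontal line is transverse to $D$ at a point of $D^\circ$. Then local sections of $\mathcal H$, viewed as vector fields on $Y$, are tangent to $D^\circ$. So are their brackets, and therefore so is all of $TX$.

The general fibres of the projection $D\to\mathbb P(E^*)$ over its image thus have dimension $\dim X$. This forces $D=X\times D'$. In that case a vertical line transverse to $D'$ works. ∎

**Proof of part 2.** A square has zero discriminant on every line.

Conversely, let $\omega\ne0$ satisfy (N1) and (N2), and write $\operatorname{div}\omega=\sum m_iD_i$. By Lemma 2, there is a line transverse to $D_i$ at a smooth point lying on no other component. The restriction of $\omega$ to this line vanishes there to order exactly $m_i$. It is a nonzero binary quadratic with zero discriminant, so $m_i=2$.

Thus $\operatorname{div}\omega=2D$. Since $\mathrm{Pic}\,Y$ is torsion-free, $\mathcal O(D)\cong\mathcal L$. Hence $\omega=\xi^2$ for some $\xi\in\mathcal R_1=S_{\mathbb C}$. As $\mathcal R$ is a domain, $\xi$ is unique up to sign.

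If $\mathbb F=\mathbb R$, then also $\bar\xi^{\,2}=\omega$, so $\bar\xi=\pm\xi$. Exactly one of $\xi$ and $i\xi$ is therefore real. This gives the real root and the unique sign $\kappa$.

**Proof of part 3.** If $\dim E=1$, condition (N2) is vacuous. Otherwise $\mathbb F=\mathbb R$, the algebra $\mathrm{Cl}^0(U)$ is a matrix algebra over $\mathbb H$, and $\dim E=2$. Conjugation on $S_{\mathbb C}$ is then $J_\Delta\otimes J_E$, where both factors are antilinear with square $-1$.

Assume only (N1). The preceding argument, with horizontal lines, gives
$$\operatorname{div}\omega=2D+X\times D'$$
for effective, possibly zero, divisors $D$ and $D'$. Comparing classes in $\mathrm{Pic}\,Y=\mathbb Z^2$ shows that $D$ has bidegree $(1,1)$ or $(1,0)$.

In the first case $D'=0$ and $\omega$ is a square in $\mathcal R$, as required.

In the second case $\omega=s^2\chi$, with $0\neq s\in\Delta$ and $0\ne\chi\in\mathrm{Sym}^2E$. Reality of $\omega$ gives $s^2\chi=(J_\Delta s)^2\bar\chi$. So $J_\Delta s=cs$ for some $c\in\mathbb C$. Applying $J_\Delta$ again gives $|c|^2=-1$, which is impossible.

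**Proof of part 4.** The forms $\xi\eta$ are tangent to the cone of solutions, so they solve the linearized equations.

Conversely, let $\rho$ solve them. Take a line on which $\xi\not\equiv0$, and choose homogeneous coordinates with $\xi=x$ and $\rho=ax^2+bxy+cy^2$. The derivative at $t=0$ of the discriminant of $\kappa x^2+t\rho$ is $-4\kappa c$. So $\rho$ vanishes at the zero of $\xi$ on that line.

Since $\xi$ has degree one on lines, Lemma 2 shows that $\operatorname{div}\xi$ is reduced. It also shows that the zeros just considered are Zariski dense in every component. Thus $\xi$ divides $\rho$, and $\rho=\xi\eta$ with $\eta\in\mathcal R_1$. If $\xi$ and $\rho$ are real, so is $\eta$, by part 1. ∎

## 4. Chiral spinors and minimality

For $d=2n$, let $\Lambda^n_\pm$ be the two eigenspaces of the Hodge star on $\Lambda^nV^*_{\mathbb C}$. We call their elements self-dual and anti-self-dual.

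**Corollary 3.** *Let $d=2n\ge4$. Let $S$ be irreducible complex, or irreducible real with $p-q\equiv0\pmod4$. The forms $\kappa\sigma(\xi)$ with $\xi$ chiral are exactly the self-dual or anti-self-dual $\omega\in\Lambda^nV^*\otimes K$ such that*
$$\langle F,F\rangle=0,\qquad F=\omega_\lambda(z_1,\dots,z_{n-2},\cdot,\cdot), \tag{5}$$
*for all $\lambda\in E^*$ and all isotropic $z_1,\dots,z_{n-2}\in V_{\mathbb C}$.*

*Proof.* Under $\mathfrak{so}(V_{\mathbb C})$ we have
$$\Delta_\pm\otimes\Delta_\pm=\Lambda^n_\pm\oplus\Lambda^{n-2}\oplus\cdots,\qquad \Delta_+\otimes\Delta_-=\Lambda^{n-1}\oplus\Lambda^{n-3}\oplus\cdots.$$
So the components of $\sigma(\xi_++\xi_-)$ in $\Lambda^n_+$, $\Lambda^n_-$ and $\Lambda^{n-1}$ are $\sigma(\xi_+)$, $\sigma(\xi_-)$ and $2\sigma(\xi_+,\xi_-)$. By Theorem A(1), $\xi$ is chiral exactly when its square lies in one of the first two summands. By Theorem A(3), it remains to show that (N1) and (5) agree on these summands.

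Every isotropic $(n-1)$-plane in $U_{\mathbb C}$ has a basis $z_1,\dots,z_{n-2},v+ce_0$. Here the $z_i$ span an isotropic subspace $Z_0\subset V_{\mathbb C}$, the vector $v$ lies in $Z_0^\perp\subset V_{\mathbb C}$, and $c^2=h(v,v)$. Every such $Z_0$ and every non-null $v\in Z_0^\perp$ occur.

The form $F$ induces a two-form of the same norm on the four-dimensional space $Z_0^\perp/Z_0$. A middle-degree form is self-dual or anti-self-dual exactly when it vanishes on one family of maximal isotropic planes. The induced form inherits this property from $\omega_\lambda$. The standard identity for such two-forms in dimension four gives
$$\langle\iota_vF,\iota_vF\rangle=\tfrac12\langle F,F\rangle\,h(v,v).$$
The equivalence follows. ∎

For $n=2$, equation (5) is the zero-norm condition proposed in [CLS, Remark 3.39]. It is the correct replacement for that condition in all higher dimensions.

Now take $S=\Delta$, and let $\mathcal N$ be the span of the quadratic polynomials in (N1).

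**Proposition 4.** *The $\mathrm{SO}(U_{\mathbb C})$-module $\mathcal N$ is irreducible, with highest weight $\mu=(2,\dots,2,0)$. Every invariant linear space of quadratic forms whose common zero set is the cone of squares contains $\mathcal N$.*

*Proof.* Identify forms with multivectors using $h$. Let $z\in\Lambda^{n-1}U_{\mathbb C}$ represent the standard isotropic $(n-1)$-plane $Z$. Let $u_1,u_2,u_3$ lift an orthonormal basis of $Z^\perp/Z$. The quadric $\omega\mapsto\langle\iota_z\omega,\iota_z\omega\rangle$ is
$$t=\sum_a(z\wedge u_a)^2\in\mathrm{Sym}^2(\Lambda^nU_{\mathbb C}).$$
Its span is preserved by the stabilizer of $Z$. So $t$ is a highest weight vector of weight $\mu$. Its translates span $\mathcal N$, which is therefore irreducible.

This module occurs only once in $\mathrm{Sym}^2(\Lambda^nU_{\mathbb C})$. Indeed, the weights of $\Lambda^nU_{\mathbb C}$ have entries $0,\pm1$, so a vector of weight $\mu$ lies in $\mathrm{Sym}^2(z\wedge Z^\perp)$. If it is a highest weight vector, it is invariant under $\mathfrak{so}(Z^\perp/Z)$. It is then a multiple of $t$.

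Let $\mathcal J$ be an invariant space of quadrics as in the statement, and let $v\in Z^\perp$. If $v$ is null, then $z\wedge v$ is zero or the square of a pure spinor. If $v$ is not null, then $z\wedge v$ violates (N1): contract it with an isotropic frame that is dual to a basis of $Z$ and orthogonal to $v$.

Hence $(z\wedge v)^2\in\mathcal J^\perp$ exactly when $v$ is null. These elements, together with $t$, span $\mathrm{Sym}^2(z\wedge Z^\perp)$. So $t\notin\mathcal J^\perp$, and $\mathcal J$ contains a copy of $\mathcal N^*\cong\mathcal N$. By multiplicity one, that copy is $\mathcal N$. ∎

The choice of degree is also forced, since all the other components of $\xi\otimes\xi$ vanish when $\xi\in\Delta$ is pure.

## 5. Proof of Theorem B

**Square roots.** On a fibre, $\sigma$ is an immersion away from zero, by Theorem A(1). It satisfies $|\sigma(\xi)|\ge c|\xi|^2$ for auxiliary norms, and its fibres are $\{\pm\xi\}$. It is therefore a smooth double covering of a closed submanifold of $(\Lambda^nU^*\otimes K)\setminus0$.

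Let $\mathcal C$ be the cone defined by (N1) and (N2). By Theorem A(2), $\mathcal C\setminus0$ is this submanifold if $\mathbb F=\mathbb C$. It is the disjoint union of this submanifold and its negative if $\mathbb F=\mathbb R$.

Use adapted trivializations. A nowhere vanishing smooth $\omega$ with values in $\mathcal C$ is then locally $\kappa\sigma(\varepsilon)$, with $\varepsilon$ smooth and unique up to a locally constant sign. The sign $\kappa$ is constant because $M$ is connected. The signs relating the local roots define a sign bundle $L$, and the roots glue to a section of $S\otimes L$. This also proves the uniqueness of $(L,\varepsilon)$.

**The differential equations.** We claim that
$$P\bullet\omega=\kappa\,\sigma(\varepsilon,P\varepsilon). \tag{6}$$

Let $\hat Y\subset S_{\mathbb C}^*$ be the punctured affine cone over $Y$. In an adapted trivialization over $O\subset M$, regard $\varepsilon$ and $\omega=\kappa\varepsilon^2$ as functions on $O\times\hat Y$.

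The Lie algebra $\mathfrak g_{\mathbb C}$ acts through $\mathfrak{so}(U_{\mathbb C})\oplus\mathfrak{gl}(E)$, so its action is tangent to $\hat Y$. Also, $\nabla_v$ is the directional derivative plus a $\mathfrak g$-valued function. Hence every letter acts as a derivation. At points of $O\times\hat Y$ where $\omega\ne0$,
$$T(\varepsilon\,\omega^{-r})=\left(\tfrac12-r\right)\varepsilon\,\omega^{-r-1}\,T\omega.$$
Induction on $k$ gives Faà di Bruno's formula
$$T_1\cdots T_k\,\varepsilon=\varepsilon\sum_\pi c_{|\pi|}\,\omega^{-|\pi|}\prod_{B\in\pi}T_B\omega.$$
For the inductive step, apply $T_1$ to the term of a partition $\pi$ of $\{2,\dots,k\}$. This either adds $1$ to an existing block, or creates the block $\{1\}$ with the factor $\frac12-|\pi|$.

Multiplying by $\kappa\varepsilon$ proves (6) on a dense subset of each fibre $\hat Y$. So $P\bullet\omega$ is a form, and it depends only on $P$ and $\omega$. By Theorem A(1), it vanishes exactly when $P\varepsilon=0$. ∎

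**A consequence for the polyform.** Suppose $\alpha$ is the polyform square of a nowhere vanishing spinor. Then the components of degrees $n-1$, $n$ and $n+1$ of the differential equation in (2) imply all its other components. Indeed, they say that $\sigma(\varepsilon,\nabla_v\varepsilon-A_v\varepsilon)=0$.

**Example.** Let $d$ be even and $\Psi\in\Gamma(\mathrm{End}\,TM)$. Write $\omega=\varphi+e^0\wedge\psi$. Clifford multiplication by $\Psi v$ is the bivector $e_0\Psi v\in\mathfrak g$. So for the equation $\nabla_v\varepsilon=(\Psi v)\cdot\varepsilon$, system (4) becomes
$$\nabla_v\varphi=-2(\Psi v)^\flat\wedge\psi,\qquad\nabla_v\psi=-2\,\iota_{\Psi v}\varphi.$$

For irreducible real spinors in signature $(3,1)$, condition (N1) says that the skew endomorphism $\omega$ of $\mathbb R^{3,2}$ has scalar square. That scalar is zero because the dimension is odd. Hence $\omega=u\wedge(l+e^0)$, with $u$ null, $l$ of unit norm and $u\perp l$. This recovers the parabolic pairs of [CLS] and, when $\Psi$ is a constant multiple of the identity, their Killing equations.

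## 6. Proof of Theorem C

The implication (b)⇒(a) follows from Theorem A and (6). Assume (a).

Let $M_\infty$ be the closed set where $\omega$ vanishes to infinite order, and put $M'=M\setminus M_\infty$. Off the zero set of $\omega$, the local roots form a two-valued solution, as in Taubes's theory of $\mathbb Z/2$ harmonic spinors [T]. We first show that it does not branch in $M'$. We then show that $M_\infty$ is empty.

### Step 1: no branching at zeros of finite order

Call $x\in M'$ *regular* if $\omega=\kappa\sigma(\varepsilon)$ near $x$, with $\kappa$ constant and $\varepsilon$ smooth. Points where $\omega\neq0$ are regular and are dense in $M'$. So $\kappa$ is unique, and $P\varepsilon=0$ by continuity.

Two smooth roots $\varepsilon,\varepsilon'$ on a connected open subset of $M'$ agree up to sign. To see this, note that $\sigma(\varepsilon-\varepsilon',\varepsilon+\varepsilon')=0$. Formal power series over $\mathcal R$ form a domain, so at each point one factor vanishes to infinite order. Both cannot, since $\omega$ has finite order. The two resulting closed sets partition the connected set, so one is empty.

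The germs of smooth roots therefore form a double cover of the regular set.

Suppose the set $\Sigma$ of non-regular points of $M'$ is nonempty. Choose $x\in\Sigma$ where the vanishing order $m\ge1$ of $\omega$ is least. Use normal coordinates $y$ at $x$ and an adapted trivialization, with Clifford matrices $\gamma_i$. Let $\omega_0$ be the Taylor term of degree $m$, and put
$$I=\{v:\partial_v\omega_0=0\},\qquad c=\operatorname{codim}I\ge1.$$

The derivatives of order $m-1$ of the components of $\omega$ vanish on $\Sigma$. Their differentials at $x$ span the annihilator of $I$. Choosing $c$ of them with independent differentials, we find that $\Sigma$ lies near $x$ in a smooth submanifold $N$ with $T_xN=I$.

As $r\to0$, the rescalings $\omega_r(y)=r^{-m}\omega(ry)$ converge smoothly on compact sets to $\omega_0$. So $\omega_0$ takes values in $\mathcal C$. Near a point where $\omega_0\ne0$, the covering property in §5 gives roots $r^{-m/2}\varepsilon(ry)$ converging in $C^1$ to a root $\xi$ of $\omega_0$. This local root satisfies
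$$\sum\gamma_i\partial_i\xi=0,\qquad \sum y_i\partial_i\xi=\tfrac m2\,\xi,\qquad\partial_v\xi=0\quad(v\in I).$$

*If $c=1$,* the first and third equations make $\xi$ locally constant. This contradicts the second.

*If $c=2$,* take the coordinate $\zeta=y_1+iy_2=|\zeta|e^{i\theta}$ on $I^\perp$. The equations give $\partial_\theta\xi=\frac m2\gamma_1\gamma_2\xi$, and $(\gamma_1\gamma_2)^2=-1$. So locally
$$\xi=\zeta^{m/2}a+\bar\zeta^{m/2}\bar a,\qquad 0\ne a\in S_{\mathbb C},\quad\gamma_1\gamma_2a=ia.$$
It follows that
$$\pm\omega_0=\zeta^m\sigma(a)+\bar\zeta^m\sigma(\bar a)+2|\zeta|^m\sigma(a,\bar a). \tag{7}$$
By Theorem A(1), $\sigma(a,\bar a)\neq0$. Thus $|\zeta|^m$ agrees with a polynomial on an open set, and $m$ is even.

Now (7) is an identity of polynomials, and $\xi$ is a single-valued root of $\omega_0$ with no zeros on the unit circle of $I^\perp$. For small $r$, the restrictions of $\omega_r$ and $\omega_0$ to this circle are homotopic in $\mathcal C\setminus0$. So the double cover of roots is trivial along a small loop linking $N$.

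*If $c\ge3$,* the complement of $N$ in a suitable small neighbourhood of $x$ is simply connected.

In both remaining cases, $\omega$ has a smooth root $\varepsilon$ on $O\setminus N$ for a small neighbourhood $O$ of $x$. The set $O\setminus N$ is connected, so $\kappa$ is constant on it. The root is bounded and solves $P\varepsilon=0$.

Since $c\ge2$, there are cutoff functions $\chi_\delta$ that vanish near $N$, tend to $1$ off $N$, and satisfy $\|d\chi_\delta\|_{L^1}\to0$. So $P\varepsilon=0$ holds weakly on $O$. By elliptic regularity, $\varepsilon$ is smooth on $O$. Thus $x$ is regular, a contradiction.

Every point of $M'$ is therefore regular.

### Step 2: no zeros of infinite order

We use the logarithmic convexity method of Agmon and Nirenberg [AN]. We give the argument because $\varepsilon$ is so far defined only up to sign.

Suppose $M_\infty\neq\emptyset$. Since $\omega\not\equiv0$ and $M$ is connected, there is a point $x\in\partial M_\infty$. Work in a small normal ball about $x$, in an adapted trivialization. Choose a constant Euclidean inner product on the fibre for which the $\gamma_i$ are symmetric.

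For every $k$, Taylor's theorem gives
$$|\varepsilon|^2\le C|\omega|\le C_k\operatorname{dist}(\cdot,M_\infty)^k.$$
By Step 1, $\varepsilon$ is single-valued on each ball contained in $M'$. Interior elliptic estimates on balls of radius $\frac12\operatorname{dist}(\cdot,M_\infty)$ give the same decay for all derivatives of $\varepsilon$.

Consequently, every expression quadratic in $\varepsilon$ and its derivatives, with smooth coefficients, extends by zero across $M_\infty$ to a smooth single-valued function. This justifies the differentiations and integrations by parts below.

Use geodesic polar coordinates with $r=e^{-t}$. Let $f_a$ be a local orthonormal frame tangent to the geodesic spheres, and put
$$F_a=rf_a,\qquad J_a=\gamma(\partial_r)\gamma(f_a).$$
As objects on $S^{d-1}$, these can be chosen smooth up to $r=0$. The $J_a$ are skew and satisfy $J_aJ_b+J_bJ_a=-2\delta_{ab}$. Multiplying $P\varepsilon=0$ by $r\gamma(\partial_r)$ gives
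$$\partial_t\varepsilon=\sum J_aF_a\varepsilon+O(r)\,\varepsilon.$$

At $r=0$, the operator $\sum J_aF_a$ equals $\sum_{i<j}\gamma_i\gamma_j(y_i\partial_j-y_j\partial_i)$. This is symmetric on $L^2(S^{d-1})$ with the round measure. Since the $J_a$ are skew, $\sum J_aF_a$ differs from its symmetric part $\mathcal A(t)$ by a term of order zero and size $O(r)$. Thus
$$\partial_t\varepsilon=\mathcal A\varepsilon+\mathcal B\varepsilon.$$
Here $\mathcal B$ has order zero, $\partial_t\mathcal A$ has order at most one, and the coefficients of both are $O(e^{-t})$.

We have the pointwise identity
$$\Big|\sum J_aF_a\varepsilon\Big|^2=\sum|F_a\varepsilon|^2-\sum_{a\ne b}\langle F_a\varepsilon,J_aJ_bF_b\varepsilon\rangle.$$
The vector field $\sum_{a\neq b}\langle\varepsilon,J_aJ_bF_b\varepsilon\rangle F_a$ is independent of the frame. Its divergence differs from the last sum by $O(|\varepsilon||d\varepsilon|)$, where $d$ is the derivative along the sphere. This is because $J_aJ_b$ is antisymmetric in $a\neq b$, so second derivatives enter only through commutators. Integration over the sphere gives, uniformly for large $t$,
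$$\|d\varepsilon\|\le C\big(\|\mathcal A\varepsilon\|+\|\varepsilon\|\big). \tag{8}$$

Put $H(t)=\|\varepsilon\|^2$. Since $x\in\partial M_\infty$, we have $H(t_0)>0$ for some large $t_0$. On the maximal interval $[t_0,t_1)$ where $H>0$, define
$$\nu=\frac{(\mathcal A\varepsilon,\varepsilon)}{H},\qquad b=\frac{\|(\mathcal A-\nu)\varepsilon\|}{\|\varepsilon\|}.$$
Then $(\log H)'=2\nu+O(e^{-t})$. Using (8) and $\|\mathcal A\varepsilon\|\le(b+|\nu|)\|\varepsilon\|$, we obtain
$$\begin{aligned}
\nu'&=\frac{((\partial_t\mathcal A)\varepsilon,\varepsilon)+2((\mathcal A-\nu)\varepsilon,\partial_t\varepsilon)}{H}\\
&\ge2b^2-Ce^{-t}(b+|\nu|+1)\\
&\ge-C'e^{-t}(1+|\nu|).
\end{aligned}$$
So $(\operatorname{arsinh}\nu)'\ge-\sqrt2\,C'e^{-t}$, and $\nu$ is bounded below.

It follows that $H(t)\ge c\,e^{-C''t}$ on $[t_0,t_1)$ for some $c>0$. Hence $t_1=\infty$. This lower bound contradicts the infinite-order vanishing of $\omega$ at $x$.

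Thus $M'=M$. By Step 1, the local roots form a double cover of $M$, which defines $L$ and $\varepsilon$. ∎

**Sharpness.** Smoothness cannot be weakened to $C^k$ for any finite $k$. For odd $m$, the right side of (7) is a $C^{m-1}$ form satisfying (a), and its root branches along $\zeta=0$.

The theorem also fails in Lorentzian signature. On $\mathbb R^{1,1}$, take a null coordinate $u$ and a constant spinor $\xi\ne0$ with $du\cdot\xi=0$. Then $\omega=u\,\sigma(\xi)$ satisfies (a), but $\kappa$ changes sign across $u=0$.
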